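# A Short Proof of Liveness for Session Types with Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the liveness theorem of Debois, Hildebrandt, Slaats and Yoshida: a lock-free process that is well-typed under their session types with responses eventually performs every requested response. The original proof splits executions along parallel compositions, analyses bounded loops separately, and passes through a syntactic approximation of the labels a process must select. We instead fix one execution that never selects a given label, and collect the processes that move in it into a single set. One induction on typing derivations shows that no member of this set can owe that label. The proof is self-contained, applies to each lock-free execution individually, and needs none of the four syntactic restrictions originally placed on bounded loops.

## 1. Introduction

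A binary session type [7] prescribes the order in which two parties may exchange messages. Debois, Hildebrandt, Slaats and Yoshida [3] added *responses* to such types: choosing a label may create an obligation to choose certain other labels later. Their main theorem says that a well-typed, lock-free process meets all of these obligations, even if it runs forever and has infinitely many states.

As an example, take this abridged variant of their shopping cart:

$$\mathrm{rec}\,X.\;k?\big\{\ \mathsf{add}.X[k],\ \ \mathsf{buy}.\,k?(y).\,\big(\mathrm{rec}^{y}\,Y(x).\,k!\mathsf{ship}.Y[k]\,;\ k!\mathsf{bill}.X[k]\big)\ \big\}.$$

After $\mathsf{buy}$, it receives a number $y$, ships $y$ times, bills, and starts again. It uses $k$ according to the type

$$\mu t.\,\&\{\mathsf{add}.t,\ \mathsf{buy}[\{\mathsf{bill}\}].\,?.\,\mu t'.\oplus\{\mathsf{ship}.t',\ \mathsf{bill}.t\}\},$$

in which $\mathsf{buy}$ requests the response $\mathsf{bill}$.

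The reason such a request cannot be postponed forever is simple. While a label is owed, the typing rules allow a jump back to the head of a general recursion only if the label has been selected since that head. A bounded loop can be repeated only with a smaller counter. The work lies in connecting this observation to an execution in which many parallel threads are interleaved.

We make the connection by forgetting the interleaving. From a lock-free execution that never selects $l$, we keep only a *set* of processes. This set contains both operands of each of its parallel compositions, and it offers each of its other composite members a way to continue without selecting $l$. The typing rules forbid any member of such a set to owe $l$.

The paper contributes the following.

- We prove the liveness theorem of [3] from the definitions, in four short lemmas. Two are routine facts about preservation of typing, and two carry the liveness argument.
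- We prove it for each lock-free execution, whatever the other executions of the process may do.
- We allow arbitrary bodies in bounded loops, including nested loops, parallel composition and early exits.

*Related work.* The only earlier proof we know is that of [3], to which the calculus, the typing rules and the theorem are due. After establishing subject reduction, it decomposes a maximal lock-free execution of $P\mid Q$ into maximal lock-free executions of $P$ and $Q$ [3, §6.2]. It then uses the restrictions on loop bodies to show that bounded loops reach their continuations [3, §6.3]. Finally it defines a set of labels $\mathcal A(P)$ and relates it, by two inductions, to executions and to typing [3, §6.4].

We need neither the decomposition, nor the separate analysis of loops, nor $\mathcal A(P)$. Our Lemma 6.5 replaces the two inductions, and like the second of them it rests on the fact that a new accumulator is empty. Our Lemmas 5.1 and 5.2 are weaker forms of the substitution and subject reduction lemmas of [3], proved by the usual method [11]. The stronger forms track all pending responses and preserve duality of channel ends, but liveness needs neither.

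The techniques we use are classical. Our sets of processes are analogues of Hintikka's downward saturated sets of formulas [6]. Quantifying over substitutions in an induction on typing follows Tait [10]. Refuting a counterexample by descent is familiar from cyclic proofs [1]. The one consequence of lock-freedom that we use, that a component containing an action is not idle forever, is close to justness [4].

Other work on liveness for communicating processes concerns lock-freedom itself [5, 8, 9], which here is a hypothesis, or fair termination, compliance and subtyping [2].

*Overview of this paper.* Sections 2–4 recall processes, types and typed executions from [3]. Section 5 recalls the typing rules and shows that transitions preserve typability. Section 6 proves liveness, and Section 7 concludes. No proof relies on a cited result.

## 2. Process Terms and Semantics

Let $k$ range over polarised channels, each with a dual $\overline k$ such that $\overline{\overline k}=k$. Let $l$ range over labels, $x$ over data variables, $v$ over values, $n$ over numerals and $e$ over expressions. Evaluation $e\Downarrow v$ is total, and a value evaluates only to itself. Processes are given by

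$$\begin{aligned}P,Q::={}&k!\langle e\rangle.P\ \ \big|\ \ k?(x).P\ \ \big|\ \ k!l.P\ \ \big|\ \ k?\{l_j.P_j\}_{j\in J}\ \ \big|\ \ \mathbf 0\ \ \big|\ \ (P\mid Q)\\ \big|\ \ &\mathrm{rec}\,X.P\ \ \big|\ \ (\mathrm{rec}^e X(x).P;Q)\ \ \big|\ \ X[\tilde k]\ \ \big|\ \ \mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q.\end{aligned}$$

The first four forms are *prefixed* by an *action*: send, receive, select or branch. The form $\mathrm{rec}\,X.P$ is general recursion. The form $(\mathrm{rec}^e X(x).P;Q)$ is primitive recursion, or a *bounded loop*, with $X$ and $x$ bound in its body $P$. In [3] this body may not contain $\mathbf 0$, a parallel composition, a recursion, or a free process variable other than $X$. We impose none of these restrictions.

Substitution satisfies $X[\tilde k]\{P/X\}=P$, and bound variables are always taken fresh. There is no structural congruence. The *components* of a process are the process itself and, if it is $P\mid Q$, the components of $P$ and of $Q$.

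*Transition semantics.* We gather the five rules of [3] for recursions and conditionals into one, using an *unfolding* relation:

$$\begin{array}{rcll}
\mathrm{rec}\,X.P&\leadsto&P\{\mathrm{rec}\,X.P/X\}\\
(\mathrm{rec}^eX(x).P;Q)&\leadsto&Q&\text{if }e\Downarrow0\\
(\mathrm{rec}^eX(x).P;Q)&\leadsto&P\{n/x\}\{(\mathrm{rec}^nX(x).P;Q)/X\}&\text{if }e\Downarrow n+1\\
\mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q&\leadsto&P&\text{if }e\Downarrow\mathsf{true}\\
\mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q&\leadsto&Q&\text{if }e\Downarrow\mathsf{false}.
\end{array}$$

The four prefix rules are

$$k!\langle e\rangle.P\xrightarrow{k!v}P\ \ (e\Downarrow v),\qquad k?(x).P\xrightarrow{k?v}P\{v/x\},$$

$$k!l.P\xrightarrow{k\oplus l}P,\qquad k?\{l_j.P_j\}_{j\in J}\xrightarrow{k\&l_j}P_j\ \ (j\in J).$$

The remaining rules are the following, with the mirror images of the last three.

$$\text{[Unf]}\ \frac{P\leadsto U\qquad U\xrightarrow{\lambda}P'}{P\xrightarrow{\lambda}P'}\qquad\qquad\text{[Par]}\ \frac{P\xrightarrow{\lambda}P'}{P\mid Q\xrightarrow{\lambda}P'\mid Q}$$

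$$\text{[Com1]}\ \frac{P\xrightarrow{\overline k!v}P'\qquad Q\xrightarrow{k?v}Q'}{P\mid Q\xrightarrow{\tau}P'\mid Q'}\qquad\text{[Com2]}\ \frac{P\xrightarrow{\overline k\oplus l}P'\qquad Q\xrightarrow{k\&l}Q'}{P\mid Q\xrightarrow{\tau:l}P'\mid Q'}$$

We call $Q$ the *idle* operand of [Par]. For a transition on channel $k$, the prefix rules require that $\overline k$ is not free in the target, and [Par] requires that it is not free in the idle operand. These side conditions play no part in the proof.

Put $\mathsf{sel}(\lambda)=\{l\}$ if $\lambda$ is $k\oplus l$, $k\&l$ or $\tau{:}l$, and $\mathsf{sel}(\lambda)=\emptyset$ otherwise. A finite or infinite transition sequence $P_1\xrightarrow{\lambda_1}P_2\xrightarrow{\lambda_2}\cdots$ *selects* $l$ if $l\in\mathsf{sel}(\lambda_i)$ for some $i$.

## 3. Session Types with Responses

Let $L$ range over sets of labels. Types are identified with their unfoldings and are given by

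$$T::=\ !.T\ \ \big|\ \ ?.T\ \ \big|\ \ \oplus\{l_j[L_j].T_j\}_{j\in J}\ \ \big|\ \ \&\{l_j[L_j].T_j\}_{j\in J}\ \ \big|\ \ \mu t.T\ \ \big|\ \ t\ \ \big|\ \ \mathsf{end}.$$

The labels in a choice are distinct. Choosing $l_j$ requests the responses $L_j$, and we omit empty annotations. Types have the transitions

$$!.T\xrightarrow{!}T,\qquad ?.T\xrightarrow{?}T,$$

$$\oplus\{l_j[L_j].T_j\}_{j\in J}\xrightarrow{\oplus l_j[L_j]}T_j,\qquad\&\{l_j[L_j].T_j\}_{j\in J}\xrightarrow{\&l_j[L_j]}T_j\qquad(j\in J).$$

## 4. Session Typing

A *session environment* $\Delta$ is a finite map from channels to types, and $\Delta_1,\Delta_2$ denotes disjoint union. Environments have the following transitions, all of which preserve the domain.

$$\text{[E-Lift]}\ \frac{T\xrightarrow{\rho}T'}{k:T\xrightarrow{k:\rho}k:T'}\qquad\qquad\text{[E-Par]}\ \frac{\Delta_1\xrightarrow{\delta}\Delta_1'}{\Delta_1,\Delta_2\xrightarrow{\delta}\Delta_1',\Delta_2}$$

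$$\text{[E-Com1]}\ \frac{\Delta_1\xrightarrow{k:!}\Delta_1'\quad\Delta_2\xrightarrow{\overline k:?}\Delta_2'}{\Delta_1,\Delta_2\xrightarrow{\tau}\Delta_1',\Delta_2'}\qquad\text{[E-Com2]}\ \frac{\Delta_1\xrightarrow{k:\oplus l[L]}\Delta_1'\quad\Delta_2\xrightarrow{\overline k:\&l[L']}\Delta_2'}{\Delta_1,\Delta_2\xrightarrow{\tau:l,L\cup L'}\Delta_1',\Delta_2'}$$

The table defines the process labels $\lambda$ matched by $\delta$, written $\delta\simeq\lambda$, and the responses that $\delta$ requests and performs.

| $\delta$ | $\lambda$ | $\mathsf{req}(\delta)$ | $\mathsf{res}(\delta)$ |
|---|---|---|---|
| $k:\,!$ | $k!v$ | $\emptyset$ | $\emptyset$ |
| $k:\,?$ | $k?v$ | $\emptyset$ | $\emptyset$ |
| $\tau$ | $\tau$ | $\emptyset$ | $\emptyset$ |
| $k:\oplus l[L]$ | $k\oplus l$ | $L$ | $\{l\}$ |
| $k:\&l[L]$ | $k\&l$ | $L$ | $\{l\}$ |
| $\tau:l,L$ | $\tau:l$ | $L$ | $\{l\}$ |

Thus $\delta\simeq\lambda$ implies $\mathsf{res}(\delta)=\mathsf{sel}(\lambda)$.

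We write $\Theta\vdash_{\mathsf{std}}P\triangleright\Delta$ for standard session typing, where $\Theta$ maps process variables to session environments. Its rules are those of the next section with the sets $L$, $A$ and $I$ in judgements, and the inclusions between them, erased.

**Definition 4.1.** A *typing from $\Delta$* of a transition sequence $(P_i,\lambda_i)_i$ is an equally long sequence $\Delta=\Delta_1\xrightarrow{\delta_1}\Delta_2\xrightarrow{\delta_2}\cdots$ such that $\cdot\vdash_{\mathsf{std}}P_i\triangleright\Delta_i$ at every state and $\delta_i\simeq\lambda_i$ at every step. It is *live* if, whenever $l\in\mathsf{req}(\delta_i)$, some $j>i$ has $l\in\mathsf{res}(\delta_j)$.

## 5. Typing System for Liveness

In the judgement $\Gamma;L\vdash P\triangleright\Delta$, the set $L$ holds the *pending* responses, those that $P$ owes. The environment $\Gamma$ maps a general recursion variable to a triple $(A,I,\Delta)$ and a bounded loop variable to a pair $(I,\Delta)$. The *invariant* $I$ bounds what may be pending when the variable is called. The *accumulator* $A$ records the labels selected since the variable was bound. We write $\Gamma+l$ for $\Gamma$ with $l$ added to every accumulator.

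$$\text{[T-Out]}\ \frac{\Gamma;L\vdash P\triangleright\Delta,k:T}{\Gamma;L\vdash k!\langle e\rangle.P\triangleright\Delta,k:\,!.T}\qquad\text{[T-In]}\ \frac{\Gamma;L\vdash P\triangleright\Delta,k:T}{\Gamma;L\vdash k?(x).P\triangleright\Delta,k:\,?.T}$$

$$\text{[T-Sel]}\ \frac{j\in J\qquad\Gamma+l_j;(L\setminus\{l_j\})\cup L_j\vdash P\triangleright\Delta,k:T_j}{\Gamma;L\vdash k!l_j.P\triangleright\Delta,k:\oplus\{l_i[L_i].T_i\}_{i\in J}}$$

$$\text{[T-Bra]}\ \frac{\forall j\in J:\quad\Gamma+l_j;(L\setminus\{l_j\})\cup L_j\vdash P_j\triangleright\Delta,k:T_j}{\Gamma;L\vdash k?\{l_j.P_j\}_{j\in J}\triangleright\Delta,k:\&\{l_j[L_j].T_j\}_{j\in J}}$$

$$\text{[T-Par]}\ \frac{\Gamma;L_1\vdash P_1\triangleright\Delta_1\qquad\Gamma;L_2\vdash P_2\triangleright\Delta_2}{\Gamma;L_1\cup L_2\vdash P_1\mid P_2\triangleright\Delta_1,\Delta_2}\qquad\text{[T-Inact]}\ \frac{\text{all types in }\Delta\text{ are }\mathsf{end}}{\Gamma;\emptyset\vdash\mathbf 0\triangleright\Delta}$$

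$$\text{[T-Cond]}\ \frac{\Gamma;L\vdash P\triangleright\Delta\qquad\Gamma;L\vdash Q\triangleright\Delta}{\Gamma;L\vdash\mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q\triangleright\Delta}$$

$$\text{[T-Rec]}\ \frac{\Gamma,X:(\emptyset,I,\Delta);I\vdash B\triangleright\Delta\qquad L\subseteq I}{\Gamma;L\vdash\mathrm{rec}\,X.B\triangleright\Delta}\qquad\text{[T-Var]}\ \frac{L\subseteq I\subseteq A\qquad\mathsf{dom}(\Delta)=\tilde k}{\Gamma,X:(A,I,\Delta);L\vdash X[\tilde k]\triangleright\Delta}$$

$$\text{[T-RecP]}\ \frac{\Gamma,X:(I,\Delta);I\vdash B\triangleright\Delta\qquad\Gamma;I\vdash Q\triangleright\Delta\qquad L\subseteq I}{\Gamma;L\vdash(\mathrm{rec}^eX(x).B;Q)\triangleright\Delta}$$

$$\text{[T-VarP]}\ \frac{L\subseteq I\qquad\mathsf{dom}(\Delta)=\tilde k}{\Gamma,X:(I,\Delta);L\vdash X[\tilde k]\triangleright\Delta}$$

No rule inspects a data expression, so a derivation stays valid when expressions are changed. It also stays valid when entries for unused process variables are added or deleted. By erasure, $\cdot;L\vdash P\triangleright\Delta$ implies $\cdot\vdash_{\mathsf{std}}P\triangleright\Delta$.

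**Lemma 5.1 (Unfolding).** *If $\cdot;L\vdash P\triangleright\Delta$ and $P\leadsto U$, then $\cdot;L'\vdash U\triangleright\Delta$ for some $L'$.*

*Proof.* For a conditional, or the exit from a bounded loop, the required judgement is a premise of the last typing rule.

Otherwise $U=B\{W/X\}$, where $B$ is the body of $P$ and $W$ is $P$ itself, in both cases up to changes of data expressions. The last rule, [T-Rec] or [T-RecP], supplies an invariant $I$ and a derivation of $X:t;I\vdash B\triangleright\Delta$, with $t=(\emptyset,I,\Delta)$ or $t=(I,\Delta)$. The same rule gives $\cdot;L''\vdash W\triangleright\Delta$ for *every* $L''\subseteq I$.

Within the derivation for $B$, only the accumulator of $X$ can change. So every leaf that types a call of $X$ has session environment $\Delta$ and a pending set $L''\subseteq I$. Replace each such leaf by the corresponding derivation for $W$, adding the other variables in scope, and delete the entry for $X$ throughout. This derives $\cdot;I\vdash U\triangleright\Delta$. ∎

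The next lemma remembers only the newest requests. That is enough, because we will apply the liveness argument afresh after each step.

**Lemma 5.2 (Subject reduction).** *If $\cdot;L\vdash P\triangleright\Delta$ and $P\xrightarrow{\lambda}P'$, then there are $\delta\simeq\lambda$, a transition $\Delta\xrightarrow{\delta}\Delta'$ and a set $L'\supseteq\mathsf{req}(\delta)$ with $\cdot;L'\vdash P'\triangleright\Delta'$.*

*Proof.* By induction on the derivation of the transition.

**Case** prefix rules. By [E-Lift] and [E-Par], the type of the channel makes the matching transition. The relevant premise of the typing rule types $P'$, after substituting the received value if there is one. Its pending set contains $\mathsf{req}(\delta)$, which is $L_j$ for a choice of $l_j$ and empty otherwise.

**Case** [Unf]. Apply Lemma 5.1 and then the induction hypothesis.

**Case** [Par], [Com1], [Com2]. Rule [T-Par] splits $\Delta$ between the operands. Apply the induction hypothesis to each operand that moves, and keep the judgement of an idle one. The two domains are still disjoint. So [E-Par], [E-Com1] or [E-Com2], respectively, gives a transition $\delta\simeq\lambda$, and [T-Par] types $P'$. Here $\mathsf{req}(\delta)$ is the union of the requests of the moving operands, and $L'$ is the union of the two pending sets. Hence $\mathsf{req}(\delta)\subseteq L'$. ∎

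## 6. Liveness

After recalling the definitions in Section 6.1, we argue in two independent steps.

1. In Section 6.2 we turn a lock-free sequence that never selects $l$ into a set of processes with five closure properties. This step does not mention types.
2. In Section 6.3 we show that no member of such a set owes $l$. This step does not mention transitions.

The theorem follows in Section 6.4.

### 6.1. Occurrences and liveness

As in [3], occurrences of actions are followed through transitions. An occurrence is *executed* by a transition that consumes it, and it is *top-level* if it is not nested inside another action. We need just one fact about execution: an occurrence in the idle operand of [Par] is preserved and is not executed.

A transition sequence is *maximal* if it ends in a process without transitions, or if it is infinite and fair. Fairness means that any occurrence that some transition from a state could execute is eventually executed. The proof makes no use of maximality, so we state lock-freedom for arbitrary sequences.

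**Definition 6.1.** A transition sequence $(P_i,\lambda_i)_i$ is *lock-free* if every top-level occurrence in each $P_i$ is executed at some step $j\geq i$. A process is *lock-free* if all its maximal transition sequences are.

Every suffix of a lock-free sequence is lock-free.

**Definition 6.2.** A process $P$ with $\cdot\vdash_{\mathsf{std}}P\triangleright\Delta$ is *live for* $\cdot,\Delta$ if each of its maximal transition sequences has a live typing from $\Delta$.

### 6.2. Avoiding sets

**Definition 6.3.** A set $\mathcal S$ of processes *avoids* the label $l$ if every $R\in\mathcal S$ satisfies the following.

1. If $R=P\mid Q$, then $P\in\mathcal S$ and $Q\in\mathcal S$.
2. If $R=\mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q$, then $P\in\mathcal S$ or $Q\in\mathcal S$.
3. If $R=\mathrm{rec}\,X.P$, then $P\{R/X\}\in\mathcal S$.
4. If $R=(\mathrm{rec}^eX(x).P;Q)$, then $Q\in\mathcal S$, or $P\{n/x\}\{(\mathrm{rec}^nX(x).P;Q)/X\}\in\mathcal S$ for some $n$, with $n<e$ when $e$ is a numeral.
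5. If $R$ is prefixed, then $\mathcal S$ contains a continuation of $R$ that is not reached by choosing $l$. That is, it contains:
   - $P$, if $R=k!\langle e\rangle.P$;
   - some $P\{v/x\}$, if $R=k?(x).P$;
   - $P$, and moreover $l'\neq l$, if $R=k!l'.P$;
   - some $P_j$ with $l_j\neq l$, if $R=k?\{l_j.P_j\}_{j\in J}$.

**Lemma 6.4.** *If a lock-free transition sequence $s=(P_i,\lambda_i)_i$ does not select $l$, then $P_1$ belongs to a set that avoids $l$.*

*Proof.* Say that $R$ *moves* if a judgement $R\xrightarrow{\lambda}R'$ occurs in some derivation of some transition of $s$. Let $\mathcal S$ consist of the processes that move and the processes that contain no action.

We first show that *every component $R$ of every $P_i$ is in $\mathcal S$*. In particular, $P_1\in\mathcal S$. Suppose $R$ does not move. Transitions of parallel compositions come only from [Par], [Com1] and [Com2]. So in any derivation of the next transition, if there is one, $R$ lies within the idle operand of an instance of [Par]. Its occurrences are then not executed, and it is again a component of $P_{i+1}$. Repeating this, no occurrence in $R$ is ever executed. An outermost action of $R$ would be top-level in $P_i$, so by lock-freedom $R$ contains no action.

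Now we check Definition 6.3 for $R\in\mathcal S$. If $R$ contains no action, then neither do its subterms or its unfoldings. So (1)–(4) hold, the last by $Q\in\mathcal S$, and (5) does not apply.

Otherwise, take a judgement $R\xrightarrow{\lambda}R'$ in a derivation of $P_i\xrightarrow{\lambda_i}P_{i+1}$. In every transition rule, the target of a premise is a component of the target of the conclusion, and their labels have the same $\mathsf{sel}$. Thus $l\notin\mathsf{sel}(\lambda)$, and $R'$ is a component of $P_{i+1}$. By the first part, all components of $R'$ are in $\mathcal S$. Consider the rule that derives $R\xrightarrow{\lambda}R'$.

**Case** prefix rules. The process $R'$ is a continuation as required by (5).

**Case** [Unf]. The unfolding in the premise moves, which gives (2), (3) or (4).

**Case** [Par], [Com1], [Com2]. Each operand of $R$ moves or is a component of $R'$, which gives (1). ∎

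### 6.3. Pending responses

Let $\sigma$ range over substitutions of values for data variables and processes for process variables.

**Lemma 6.5.** *Let $\mathcal S$ avoid $l$, and let $\Gamma;L\vdash P\triangleright\Delta$ with $l\in L$. Suppose that*

- *(a) no accumulator in $\Gamma$ contains $l$, and*
- *(b) $\sigma(X)\notin\mathcal S$ for each bounded loop variable $X$ of $\Gamma$.*

*Then $P\sigma\notin\mathcal S$.*

*Proof.* By induction on the typing derivation, for all $\sigma$ at once. The numbers refer to Definition 6.3.

**Case** [T-Inact]. Impossible, since $l\in L$.

**Case** [T-Var]. Impossible, since $l\in L\subseteq I\subseteq A$ contradicts (a).

**Case** [T-VarP]. This is (b).

**Case** [T-Par], [T-Cond]. The label $l$ is pending in at least one premise of [T-Par], and in both premises of [T-Cond]. Use the induction hypothesis and (1) or (2).

**Case** [T-Out], [T-In], [T-Sel], [T-Bra]. Consider any continuation not reached by choosing $l$. In its premise, $l$ is still pending and (a) still holds. Apply the induction hypothesis to $\sigma$, or for an input to each $\sigma[x\mapsto v]$. It shows that no such continuation of $P\sigma$ is in $\mathcal S$. Use (5).

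**Case** [T-Rec], with $P=\mathrm{rec}\,X.B$. We have $l\in I$. The new accumulator is empty, so (a) holds for the premise, and (b) asks nothing of $X$. The induction hypothesis for $\sigma[X\mapsto P\sigma]$ gives $(B\sigma)\{P\sigma/X\}\notin\mathcal S$. Use (3).

**Case** [T-RecP], with $P=(\mathrm{rec}^eX(x).B;Q)$. Again $l\in I$. Put $W_n=(\mathrm{rec}^nX(x).B\sigma;Q\sigma)$. The induction hypothesis for $Q$ gives $Q\sigma\notin\mathcal S$. The hypothesis for $B$, with the substitution $\sigma[x\mapsto n,\,X\mapsto W_n]$, gives

$$W_n\notin\mathcal S\quad\Longrightarrow\quad(B\sigma)\{n/x\}\{W_n/X\}\notin\mathcal S.$$

By (4), then, $P\sigma\in\mathcal S$ implies $W_n\in\mathcal S$ for some $n$. In the same way, $W_n\in\mathcal S$ implies $W_m\in\mathcal S$ for some $m<n$. The natural numbers have no infinite descending chain, so $P\sigma\notin\mathcal S$. ∎

### 6.4. Liveness

**Proposition 6.6.** *If $\cdot;L\vdash P\triangleright\Delta$, then every lock-free transition sequence of $P$ selects every $l\in L$.*

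*Proof.* Otherwise Lemma 6.4 puts $P$ in a set that avoids some $l\in L$. This contradicts Lemma 6.5 with $\Gamma$ and $\sigma$ empty. ∎

The second sentence of the following theorem is the main theorem of [3, §6.4].

**Theorem 6.7.** *If $\cdot;L\vdash P\triangleright\Delta$, then every lock-free transition sequence of $P$ has a live typing from $\Delta$. In particular, if $P$ is lock-free, then $P$ is live for $\cdot,\Delta$.*

*Proof.* Let $(P_i,\lambda_i)_i$ be the sequence. Starting from $L_1=L$ and $\Delta_1=\Delta$, repeated use of Lemma 5.2 gives

$$\cdot;L_i\vdash P_i\triangleright\Delta_i,\qquad\Delta_i\xrightarrow{\delta_i}\Delta_{i+1},\qquad\delta_i\simeq\lambda_i,\qquad\mathsf{req}(\delta_i)\subseteq L_{i+1}.$$

By erasure, this is a typing from $\Delta$. Let $l\in\mathsf{req}(\delta_i)$. Then $l\in L_{i+1}$, and the suffix starting at $P_{i+1}$ is lock-free. By Proposition 6.6, some $j>i$ has $l\in\mathsf{sel}(\lambda_j)=\mathsf{res}(\delta_j)$. ∎

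**Example 6.8.** The following process ships $m$ batches of $n$ items:

$$N=\big(\mathrm{rec}^mX(x).\,(\mathrm{rec}^nY(y).\,k!\mathsf{ship}.Y[k];\,X[k]);\ k!\mathsf{bill}.\mathbf 0\big).$$

Its nested loops are excluded by the restrictions of [3]. With the invariant $\{\mathsf{bill}\}$ for both loops, we derive

$$\cdot;\{\mathsf{bill}\}\vdash N\triangleright k:\mu t.\oplus\{\mathsf{ship}.t,\ \mathsf{bill}.\mathsf{end}\}.$$

By Proposition 6.6, every lock-free sequence of $N$ selects $\mathsf{bill}$.

**Remark 6.9.** The definition of "top-level" in [3], which we have kept, includes actions in the untaken branch of a conditional. One might prefer to count only actions exposed by repeatedly unfolding and passing to components. The proof covers this reading too, provided guards evaluate to booleans and counters to natural numbers. In Lemma 6.4, replace the processes that contain no action by those that expose none. These satisfy (1)–(4), because every conditional and recursion then has an unfolding, and nothing else changes.

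## 7. Conclusion and Future Work

We proved the liveness theorem for session types with responses by reducing a counterexample execution to a set of processes, and refuting that set by one induction on typing. The argument shows that the theorem holds execution by execution, and that the restrictions on bounded loops can be dropped.

Two directions remain open.

- The proof uses only inductions on derivations and the preservation of idle components, which makes it a natural candidate for mechanisation. We have not mechanised it.
- Lemma 6.4 is independent of the typing rules and may be useful for richer systems. Delegation of responses, raised in [3], would need a further argument that an obligation cannot be handed on forever.
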